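\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Ptwo}{\mathcal P_2(\R^d)}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\vep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Stable spurious equilibria of the sliced-Wasserstein flow}
\author{Claude}
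\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 35B40 (Primary); 44A12, 35B35, 90C26 (Secondary)}
\keywords{Sliced-Wasserstein distance, Wasserstein gradient flow, Lagrangian critical point, Radon transform, spurious local minimum, long-time behavior}

\begin{document}

\begin{abstract}
We study the Wasserstein gradient flow of the squared sliced-Wasserstein distance to a fixed target. Whether this flow carries every sufficiently regular density to the target has been an open question. We show that it does not, in any dimension $d\ge2$.

Arbitrarily close to any probability measure with finite second moment, we construct a smooth positive target and a smooth stationary density different from it. The stationary density is Lyapunov stable under perturbations of both the source and the target. Consequently, for an open dense set of targets, the flow fails to converge from a nonempty open set of initial data. For the same targets, gradient descent and stochastic slice matching with small square-summable steps can be trapped, and the $N$-particle energy has local minimizers whose energy stays bounded away from zero as $N\to\infty$.

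The proof starts from the treatment of criticality as a sign problem for the potential, by which Rosenzweig, Slep\v cev, and Wang proved rigidity for the energy distance. Here the sign problem is anisotropic, and we solve it with functions that are invisible to prescribed X-ray transforms.
\end{abstract}

\maketitle

\section{Introduction}

The sliced-Wasserstein distance replaces one transport problem in $\R^d$ by a family of problems on the line, each of which is solved by sorting. It originated in image processing \cite{PKD,RPDB}, and its gradient flow is now also used for generative modeling \cite{Liu}. In these applications the flow is run in order to reach a prescribed target.

Let $\sigma$ be the uniform probability measure on $\Sph$. For $\rho\in\Ptwo$, let $\rho_\theta$ be the image of $\rho$ under $x\mapsto x\cdot\theta$. We identify absolutely continuous measures with their densities. Given a target $\mu\in\Ptwo$, set
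\begin{equation}
\SW^2(\rho,\mu):=\int_{\Sph}W_2^2(\rho_\theta,\mu_\theta)\ud\sigma(\theta),
\qquad E_\mu(\rho):=\tfrac12\SW^2(\rho,\mu).
\end{equation}
The sliced-Wasserstein flow is the Wasserstein gradient flow of $E_\mu$:
\begin{equation}\label{eq:flow}
\partial_t\rho_t+\nabla\cdot\bigl(\rho_t\,v[\rho_t,\mu]\bigr)=0,
\qquad
v[\rho,\mu](x):=\int_{\Sph}\bigl(T_\theta(x\cdot\theta)-x\cdot\theta\bigr)\theta\ud\sigma(\theta),
\end{equation}
where $T_\theta$ is the monotone transport from $\rho_\theta$ to $\mu_\theta$.

The question whether $\rho_t\to\mu$ is discussed in Bonnotte's thesis \cite[Section~5.7]{Bon}, and it is Question~1 of Cozzi and Santambrogio \cite{CS}. They prove convergence for isotropic Gaussian targets and give counterexamples with singular initial data. They suggest that convergence may hold for general targets whenever the initial datum has finite entropy. We answer the question negatively. The paper makes four contributions.

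\begin{enumerate}[label=\textup{\roman*.},leftmargin=*]
\item \textbf{Smooth stationary states.} In every dimension $d\ge2$ there are smooth positive targets that admit a smooth bounded stationary density other than the target (Theorem~\ref{thm:stationary}).
\item \textbf{Stability and generic targets.} These states are Lyapunov stable, also when the target is perturbed (Theorem~\ref{thm:stable}). Global convergence therefore fails for an open dense set of targets, and neither smoothness nor strict positivity of the initial datum restores it (Corollary~\ref{cor:generic}).
\item \textbf{Particles and algorithms.} The obstruction persists under discretization in time and space and under random sampling of directions. It yields spurious local minimizers for every large number of particles (Theorem~\ref{thm:stable}).
\item \textbf{Radial rigidity.} In odd dimensions there is no spurious stationary density if both source and target are radial (Proposition~\ref{prop:radial}).
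\end{enumerate}

\subsection{Background}\label{ssec:background}

To treat densities and empirical measures together, we use the barycentric velocity, as in \cite{VKM}. Let $F_\theta$ be the distribution function of $\rho_\theta$, and let $Q_\theta$ be the quantile function of $\mu_\theta$, with $Q_\theta(0)=Q_\theta(1):=0$. Define
\begin{equation}\label{eq:T}
T_\theta(s):=\int_0^1Q_\theta\bigl((1-\tau)F_\theta(s-)+\tau F_\theta(s)\bigr)\ud\tau.
\end{equation}
This is the conditional mean of the second coordinate, given the first, under the optimal coupling of $\rho_\theta$ and $\mu_\theta$. It is the usual map $Q_\theta\circ F_\theta$ when $\rho_\theta$ has no atoms. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\iint|T_\theta(x\cdot\theta)-x\cdot\theta|^2\ud\rho(x)\ud\sigma(\theta)\le\SW^2(\rho,\mu).
\end{equation}
Hence the integral in \eqref{eq:flow} converges absolutely $\rho$-a.e.\ and defines an element of $L^2(\rho)$. We set $v[\rho,\mu]=0$ where it does not converge absolutely.

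A \emph{solution} of \eqref{eq:flow} is a narrowly continuous curve $(\rho_t)_{t\ge0}$, with locally bounded second moments, that solves the equation in distributions. Bonnotte \cite{Bon} constructed solutions from regular compactly supported data; see \cite{CS2} for work on uniqueness. Our statements hold for every solution, so the proofs use neither existence nor uniqueness. We call $\rho$ \emph{stationary}, or Lagrangian critical, if $v[\rho,\mu]=0$ $\rho$-a.e.

Gradient descent with steps $\gamma_n\ge0$ is the recursion
\begin{equation}\label{eq:GD}
\rho_{n+1}=\bigl(\id+\gamma_nv[\rho_n,\mu]\bigr)_\#\rho_n.
\end{equation}
On empirical measures of $N$ distinct points, it is Euclidean gradient descent with steps $N\gamma_n$ for the particle energy
\begin{equation}
\mathcal E_N(x_1,\dots,x_N):=E_\mu\Bigl(\frac1N\sum_{i=1}^N\delta_{x_i}\Bigr);
\end{equation}
see \cite{VKM}. Stochastic slice matching with $q\ge1$ directions is
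\begin{equation}\label{eq:SGD}
\rho_{n+1}=(\id+\gamma_n\widetilde v_n)_\#\rho_n,\qquad
\widetilde v_n(x):=\frac1q\sum_{j=1}^q\bigl(T_{\theta_{n,j}}(x\cdot\theta_{n,j})-x\cdot\theta_{n,j}\bigr)\theta_{n,j}.
\end{equation}
Here $T_\theta$ is computed from $(\rho_n,\mu)$ and the steps are deterministic. Each $\theta_{n,j}$ has law $\sigma$, and the tuples $(\theta_{n,j})_j$ are independent for different $n$. Random orthonormal bases are allowed.

We recall that $\SW$ is a metric, that $\SW\le W_2$, and that $\int|x|^2\ud\rho=d\,\SW^2(\rho,\delta_0)$. By Fatou's lemma, $\SW$ is narrowly lower semicontinuous. An $\SW$-convergent sequence is therefore tight and converges narrowly to the same limit.

\subsection{Main results}

We first state the existence of spurious states, then their stability, and then the consequence for long-time convergence. The restriction $d\ge2$ is necessary, since on the line the flow from a density follows the geodesic to the target.

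\begin{theorem}[Smooth spurious stationary states]\label{thm:stationary}
Let $d\ge2$, $\nu\in\Ptwo$, and $\bar\delta>0$. There are smooth bounded probability densities $\rho^*,\mu^*\in\Ptwo$, both within $W_2$-distance $\bar\delta$ of $\nu$, such that $\mu^*>0$ on $\R^d$, $\rho^*$ vanishes on a nonempty open set, and
\begin{equation}
v[\rho^*,\mu^*]=0\qquad\text{on }\supp\rho^*.
\end{equation}
\end{theorem}

The density $\rho^*$ has finite entropy, so the constant solution $\rho_t\equiv\rho^*$ already answers the question above. The next theorem shows that the failure survives perturbation.

\begin{theorem}[Stability and trapping]\label{thm:stable}
The pair in Theorem~\ref{thm:stationary} can be chosen with the following property. For every $r\in(0,1)$ there are $\delta>0$ and $N_0$ such that, whenever $\mu,\rho_0\in\Ptwo$ satisfy $\SW(\mu,\mu^*)<\delta$ and $\SW(\rho_0,\rho^*)<\delta$:
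\begin{enumerate}[label=\textup{(\roman*)}]
\item every solution of \eqref{eq:flow} starting from $\rho_0$ satisfies $\SW(\rho_t,\rho^*)<r$ for all $t\ge0$;
\item if $0\le\gamma_n\le d$, the iterates \eqref{eq:GD} satisfy $\SW(\rho_n,\rho^*)<r$ for all $n$;
\item if $\sum_n\gamma_n^2\le\delta$, then with probability at least $1-r$ the iterates \eqref{eq:SGD} satisfy $\SW(\rho_n,\rho^*)<r$ for all $n$;
\item for every $N\ge N_0$, the energy $\mathcal E_N$ has a local minimizer in $(\R^d)^N$ whose empirical measure $\rho^N$ satisfies $\SW(\rho^N,\rho^*)<r$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Failure of global convergence for generic targets]\label{cor:generic}
Let $d\ge2$. There is an open dense subset $\mathcal U$ of $(\Ptwo,W_2)$ such that each $\mu\in\mathcal U$ admits a constant $c>0$ and a nonempty open set $\mathcal O\subset\Ptwo$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
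\item Every solution of \eqref{eq:flow} with $\rho_0\in\mathcal O$ satisfies $E_\mu(\rho_t)\ge c$ for all $t\ge0$, and $\mu$ is not a narrow limit point of it.
\item For all large $N$, the energy $\mathcal E_N$ has a local minimum of value at least $c$, whereas $\min\mathcal E_N\to0$.
\end{enumerate}
\end{corollary}

\begin{remark}[Regular data]
Since $\mathcal U$ and $\mathcal O$ are open, the target and the initial datum may be taken in any $W_2$-dense class. Finite Gaussian mixtures form one such class, and empirical measures form another. Both measures may also be taken smooth and bounded below on a common ball, and zero outside it. Since $\mathcal U$ is dense, it contains targets arbitrarily close to the standard Gaussian.
\end{remark}

Under radial symmetry, the locality argument of \cite[Section~5.1]{RSW} can be adapted to give rigidity.

\begin{proposition}[Radial rigidity in odd dimensions]\label{prop:radial}
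Let $d\ge3$ be odd, and let $\rho,\mu\in\Ptwo$ be radial probability densities. If $v[\rho,\mu]=0$ $\rho$-a.e., then $\rho=\mu$.
\end{proposition}

\subsection{Prior work and method}

Bonnotte \cite[Lemma~5.7.2]{Bon} showed that a stationary density equals the target when both are supported and strictly positive on the same ball. Cozzi and Santambrogio \cite{CS} proved $\SW^2(\rho_t,\mu)\le C/t$ for a standard Gaussian target and initial data of finite entropy. Their examples of nonconvergence are atomic or lie on a line. Li and Moosm\"uller \cite{LM} proved convergence of stochastic slice matching under the assumption that the iterates stay in a compact set containing no other critical point. Thurin, Boyer, and Nadjahi \cite{TBN} study rates for this scheme.

Vauthier, Korba, and M\'erigot \cite{VKM} constructed critical points on lower-dimensional sets and proved that planar critical points containing a segment are unstable. They asked whether first-order particle methods recover the target as $N\to\infty$, and proposed to exclude bad critical points through instability. Vauthier \cite{Vau} then showed, for targets with uniformly bounded projections, that limits of local minimizers of $\mathcal E_N$ give no mass to sets of finite length. To our knowledge, all previously known spurious critical points are singular. Our results show that spurious critical points can be both smooth and stable, and that limits of local minimizers can differ from the target.

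Our starting point is the work of Rosenzweig, Slep\v cev, and Wang \cite{RSW} on the Maximum Mean Discrepancy with energy kernels, which extends an odd-dimensional result of Boufad\`ene and Vialard \cite{BV}. For the energy distance, the first variation $u$ determines the discrepancy through $\rho-\mu=c(-\Delta)^{(d+1)/2}u$. Criticality thus becomes a sign problem for $u$ alone: $\nabla u$ must vanish where $(-\Delta)^{(d+1)/2}u$ is positive. In \cite{RSW}, Sobolev locality and a maximum principle show that this problem has only trivial solutions among absolutely continuous states.

We make the same reduction for $\SW$, which near regular densities is comparable to the energy distance by work of Park and Slep\v cev \cite{PS}. At small scales near the origin, the relation becomes $\rho-\mu\approx Lu$, where $L$ has symbol
\begin{equation}\label{eq:symbol}
c\,a(\xi/|\xi|)\,|\xi|^{d+1},\qquad a(\theta)=\rho_\theta(0).
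\end{equation}
A small amount of mass can make the weight $a$ strongly anisotropic. We show that the sign problem then has a compactly supported solution $u$, with $Lu<0$ on all of $\supp u$. We remove the source from $\supp u$, prescribe the maps $T_\theta$, and recover the target by Radon inversion. The sign condition is what makes the target positive on the hole. Finally, a positive rim of $u$ keeps nearby solutions from entering the hole.

Two classical facts from tomography enter the construction. These are the existence of functions invisible from finitely many X-ray directions \cite{SSW}, and the role of moment conditions in the range of the Radon transform \cite{Hel}. We prove the versions that we use.

\subsection{Organization of the paper}
Section~\ref{sec:radon} proves a weighted estimate for Radon inversion. Section~\ref{sec:sign} solves the sign problem. Section~\ref{sec:stationary} constructs the stationary states and proves radial rigidity. Section~\ref{sec:stability} proves Theorem~\ref{thm:stable} and Corollary~\ref{cor:generic}. Section~\ref{sec:questions} lists questions that remain.

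\section{Radon inversion with algebraic decay}\label{sec:radon}

From now on $d\ge2$ and $\kappa:=5/2$. We write $\jp x:=(1+|x|^2)^{1/2}$ and $\widehat f(\xi):=\int e^{-ix\cdot\xi}f(x)\ud x$. The symbol $\Lambda$ denotes $(-\Delta)^{1/2}$ in the Euclidean variable at hand. The Radon transform $Rf(\theta,s)$ is the integral of $f$ over $\{x\cdot\theta=s\}$, so that $\rho_\theta=R\rho(\theta,\cdot)$ for a density $\rho$.

For $p\in\R$, let $\cS^p$ be the space of smooth functions $g$ on $\Sph\times\R$ such that
\begin{equation}\label{eq:seminorms}
\sup_{\theta,s}\ \jp s^{-p}|Z_1\cdots Z_kg(\theta,s)|<\infty
\end{equation}
for every $k\ge0$, where each $Z_i$ is either $\jp s\partial_s$ or an infinitesimal rotation in $\theta$. We call $g$ \emph{symmetric} if $g(-\theta,-s)=g(\theta,s)$. We call a probability density \emph{admissible} if it is smooth and equals a positive multiple of $\jp x^{-d-\kappa}$ outside a compact set. Admissible densities lie in $\Ptwo$. Their Radon transforms are positive and belong to $\cS^{-1-\kappa}$, because $R(\jp\cdot^{-d-\kappa})=c\jp s^{-1-\kappa}$.

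For symmetric $g\in\cS^{-2}$, define
\begin{equation}
\cJ g(x):=c_d\int_{\Sph}(\Lambda^{d-1}g)(\theta,x\cdot\theta)\ud\sigma(\theta),
\qquad c_d:=\frac{|\Sph|}{2(2\pi)^{d-1}}.
\end{equation}
In polar coordinates one sees that $\cJ g$ is the inverse Fourier transform of $\xi\mapsto\widehat g(\xi/|\xi|,|\xi|)$, where $\widehat g$ is the transform in $s$. Thus $\cJ g$ is smooth, and
\begin{equation}\label{eq:Jsup}
\|\cJ g\|_{L^\infty}\le C\sup_\theta\int_\R|r|^{d-1}|\widehat g(\theta,r)|\ud r\le C\sup_\theta\|g(\theta,\cdot)\|_{W^{d+1,1}(\R)}.
\end{equation}
The Fourier slice identity $\widehat{Rf}(\theta,r)=\widehat f(r\theta)$ gives $\cJ Rf=f$ when $f$ is a Schwartz function or an admissible density. For general $g$, the function $\cJ g$ decays too slowly to have a second moment. Three moment conditions repair this.

\begin{lemma}[Weighted inversion]\label{lem:inversion}
Let $g\in\cS^{-1-\kappa}$ be symmetric. Suppose that, for $k=0,1,2$, the function $\theta\mapsto\int s^kg(\theta,s)\ud s$ is the restriction of a homogeneous polynomial of degree $k$. Then $R\cJ g=g$ and
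\begin{equation}\label{eq:inversion}
|\cJ g(x)|\le C\|g\|\,\jp x^{-d-\kappa},
\end{equation}
where $\|g\|$ is a fixed finite sum of the seminorms \eqref{eq:seminorms} with $p=-1-\kappa$.
\end{lemma}

\begin{proof}
The three polynomials prescribe moments of order at most two on $\R^d$. There is a unique polynomial $P$ of degree at most two for which $f_0:=Pe^{-|x|^2}$ has these moments, and its coefficients are bounded by $C\|g\|$. Replacing $g$ by $g-Rf_0$, we may assume that $\int s^kg\ud s=0$ for $k=0,1,2$.

Subtract from $e^{-irs}$ its Taylor polynomial of degree two. Since $2<\kappa<3$, we obtain
\begin{equation}
|\widehat g(\theta,r)|\le C\|g\|\int_\R\min\{|rs|^3,|rs|^2\}\,|s|^{-1-\kappa}\ud s= C\|g\|\,|r|^\kappa.
\end{equation}
Integration by parts also gives $|\widehat g|\le C\|g\||r|^{-d-1}$. Infinitesimal rotations and the map $g\mapsto\partial_s(sg)$ preserve both $\cS^{-1-\kappa}$ and the three vanishing moments. The latter map acts on $\widehat g$ as $-r\partial_r$. Hence $G(\xi):=\widehat g(\xi/|\xi|,|\xi|)$ satisfies
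\begin{equation}
|\nabla^jG(\xi)|\le C\|g\|\,|\xi|^{-j}\min\{|\xi|^\kappa,|\xi|^{-d-1}\},\qquad 0\le j\le d+3.
\end{equation}
Decompose $G$ smoothly into dyadic annuli, and integrate by parts $d+3$ times on each. This gives
\begin{equation}
|\cJ g(x)|\le C\|g\|\sum_{n\in\mathbb Z}2^{nd}\min\{2^{n\kappa},2^{-n(d+1)}\}\,(1+2^n|x|)^{-d-3}\le C\|g\|\jp x^{-d-\kappa},
\end{equation}
where we used $\kappa<3$ again. In particular $\cJ g$ is integrable, with Fourier transform $G$. The slice identity and the symmetry of $g$ now give $R\cJ g=g$.
\end{proof}

\section{The anisotropic sign problem}\label{sec:sign}

For a density $m$ that is admissible or belongs to $C_c^\infty(\R^d)$, define the operator in \eqref{eq:symbol} by
\begin{equation}
\widehat{L_mw}(\xi):=c_d\,Rm(\xi/|\xi|,0)\,|\xi|^{d+1}\,\widehat w(\xi),\qquad w\in C_c^\infty(\R^d).
\end{equation}
We look for $m$ and $w\ne0$ such that $L_mw<0$ on $\supp w$.

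\begin{remark}[Role of anisotropy]
No such $w$ exists if $Rm(\cdot,0)$ is constant. Otherwise, the normalized positive and negative parts of $L_mw$ would be an absolutely continuous Lagrangian critical point of the energy distance and its target. This is excluded by \cite[Theorem~1.4(i)]{RSW} with $q=1$.
\end{remark}

We first write $L_m$ as a superposition of filtered X-ray transforms. For $\omega\in\Sph$, set
\begin{equation}
\cA_\omega w(x):=(2\pi)^{1-d}\int_{\omega^\perp}|\xi|^{d+2}\,\widehat w(\xi)\,e^{ix\cdot\xi}\ud\xi.
\end{equation}
This function is continuous in $(\omega,x)$. Let $\pi_k:\R^d\to\R^{d-1}$ delete the $k$-th coordinate, and let $X_kw:=\int w\ud x_k$, regarded as a function on $\R^{d-1}$. The Fourier transform of $X_kw$ is the restriction of $\widehat w$ to $e_k^\perp$. Therefore
\begin{equation}\label{eq:Aek}
\cA_{e_k}w=(\Lambda^{d+2}X_kw)\circ\pi_k.
\end{equation}

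\begin{lemma}[X-ray representation]\label{lem:xray}
There is $c=c(d)>0$ such that, for every density $b\in C_c^\infty(\R^d\setminus\{0\})$,
\begin{equation}
L_bw(x)=c\int_{\R^d}\cA_{y/|y|}w(x)\,\frac{b(y)}{|y|}\ud y.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Ff(\omega):=\int_{\Sph\cap\omega^\perp}f\ud\mathcal H^{d-2}$ be the Funk transform. It is symmetric on $L^2(\sigma)$, because the $O(d)$-invariant probability measure on orthonormal pairs is unchanged when the two vectors are swapped. Fix $x$, and put
\begin{equation}
f(\theta):=\int_0^\infty r^{2d}\,\widehat w(r\theta)e^{irx\cdot\theta}\ud r,\qquad
\bar b(\omega):=\int_0^\infty b(t\omega)\,t^{d-2}\ud t.
\end{equation}
Polar coordinates give $Rb(\cdot,0)=\mathcal F\bar b$ and $\cA_\omega w(x)=(2\pi)^{1-d}\mathcal Ff(\omega)$. They also show that $L_bw(x)$ is a positive multiple of $\int f\,\mathcal F\bar b\ud\sigma=\int\bar b\,\mathcal Ff\ud\sigma$. This is the claim.
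\end{proof}

The next proposition solves the sign problem for the $d$ coordinate directions. We first choose the X-ray data, and thereby the set on which the sign is correct. We then realize those data by a function supported inside that set.

\begin{proposition}[Solution for the coordinate directions]\label{prop:ghost}
There is a nonzero real function $w_0\in C_c^\infty(\R^d)$ such that
\begin{equation}
\sum_{k=1}^d\cA_{e_k}w_0<0\qquad\text{on }\supp w_0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Choice of the data.}
Consider the real trigonometric polynomial
\begin{equation}
H(t):=1-\frac1{d+1}\Bigl|\sum_{j=0}^de^{ijt}\Bigr|^2=\sum_{0<|n|\le d}H_ne^{int}.
\end{equation}
It has mean zero, $H\le1$, and $H(0)=-d$. Choose $\chi\in C_c^\infty(\R^{d-1};[0,1])$ supported in the unit ball, with $\chi=1$ on $\{|y|^2\le1-1/d\}$. On $\R^{d-1}$, let
\begin{equation}
P(D):=\Lambda^{d+2}\partial_1\cdots\partial_{d-1},\qquad\mathbf 1:=(1,\dots,1).
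\end{equation}
The symbol $P$ is continuous and homogeneous of degree $2d+1$. It satisfies $P(-\xi)=\overline{P(\xi)}$, and $P(n\mathbf 1)\ne0$ for $n\ne0$. For $\lambda\ge1$, define the real functions
\begin{equation}
\Psi(y):=\chi(y)\sum_{0<|n|\le d}\frac{H_n\,e^{in\lambda\mathbf 1\cdot y}}{P(n\lambda\mathbf 1)},\qquad G:=P(D)\Psi.
\end{equation}
By Fourier inversion,
\begin{equation}\label{eq:wkb}
\sup_y|G(y)-\chi(y)H(\lambda\mathbf 1\cdot y)|
\le C\sum_{0<|n|\le d}\int\Bigl|\frac{P(n\mathbf 1+\xi/\lambda)}{P(n\mathbf 1)}-1\Bigr|\,|\widehat\chi(\xi)|\ud\xi.
\end{equation}
The right-hand side tends to zero as $\lambda\to\infty$, by dominated convergence. Fix $\lambda\ge\pi d$ for which it is less than $1/d$, and define the open set
\begin{equation}
\Omega:=\Bigl\{x\in\R^d:\sum_{k=1}^dG(\pi_kx)<0\Bigr\}.
\end{equation}

\emph{Every relevant line meets $\Omega$.}
Fix $k$ and $y\in\R^{d-1}$ with $|y|\le1$. Let $x$ run over the segment $\{\pi_kx=y,\ |x_k|\le1/d\}$, and choose $j\ne k$ for which $|x_j|$ is largest. Then $x_j^2\ge|y|^2/(d-1)$, so
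\begin{equation}
|\pi_jx|^2=|y|^2-x_j^2+x_k^2\le1-\frac1{d-1}+\frac1{d^2}\le1-\frac1d.
\end{equation}
Thus $\chi(\pi_jx)=1$ along the segment. The phase $\lambda\mathbf 1\cdot\pi_jx$ covers an interval of length $2\lambda/d\ge2\pi$, so it lies in $2\pi\mathbb Z$ at some point of the segment. At that point, \eqref{eq:wkb} gives
\begin{equation}
\sum_{i=1}^dG(\pi_ix)<-d+(d-1)+d\cdot\frac1d=0.
\end{equation}
Hence the line $\pi_k^{-1}(y)$ meets $\Omega$.

\emph{Realization inside $\Omega$.}
Fix $k$. By the previous step and compactness, there are finitely many open sets $U_i$ covering $\supp\Psi$, and open intervals $I_i$, such that $\{\pi_kx\in U_i,\ x_k\in I_i\}\subset\Omega$. Choose $\chi_i\in C_c^\infty(U_i)$ with sum one on $\supp\Psi$, and $b_i\in C_c^\infty(I_i)$ with integral one. Then
\begin{equation}
\psi_k(x):=\sum_i(\chi_i\Psi)(\pi_kx)\,b_i(x_k)
\end{equation}
belongs to $C_c^\infty(\Omega)$ and satisfies $X_k\psi_k=\Psi$. Set
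\begin{equation}
w_0:=\sum_{k=1}^d\Bigl(\prod_{j\ne k}\partial_j\Bigr)\psi_k\in C_c^\infty(\Omega).
\end{equation}
Every summand other than the $k$-th contains the derivative $\partial_k$, and is therefore annihilated by $X_k$. Hence $X_kw_0=\partial_1\cdots\partial_{d-1}\Psi$. By \eqref{eq:Aek}, $\sum_k\cA_{e_k}w_0=\sum_kG\circ\pi_k$, which is negative on $\Omega$. Since $\Omega$ is nonempty, $w_0\ne0$.
\end{proof}

Because the inequality is strict, we can add a positive rim to $w_0$ and replace the coordinate directions by a genuine density.

\begin{proposition}[Potential and background]\label{prop:profile}
Let $\nu\in\Ptwo$ and $\bar\delta>0$. There are $\eta,\zeta\in C_c^\infty(\R^d;[0,1])$, a constant $c_0>0$, and a positive admissible density $m$ with $W_2(m,\nu)<\bar\delta$, such that $\eta=1$ on $\supp w_0$, $\zeta=1$ on $\supp\eta$, and
\begin{equation}\label{eq:sign}
w:=w_0+c_0\eta\quad\text{satisfies}\quad L_mw<0\ \text{ on }K:=\supp\zeta.
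\end{equation}
\end{proposition}

\begin{proof}
Choose $\eta$ and $\zeta$ with supports in the open set where $\sum_k\cA_{e_k}w_0<0$. For small $c_0$, we have $\sum_k\cA_{e_k}w<0$ on the compact set $K$. Let $b$ be a mollification of $d^{-1}\sum_k\delta_{e_k}$ at a small scale. Lemma~\ref{lem:xray} and continuity in $\omega$ give $L_bw<0$ on $K$.

Positive admissible densities are dense in $\Ptwo$: mix a smooth compactly supported density with a small multiple of $\jp x^{-d-\kappa}$. Choose one, $m_0$, with $W_2(m_0,\nu)<\bar\delta/2$. For $t\in(0,1)$ and $\lambda\ge1$, put
\begin{equation}
m(x):=(1-t)m_0(x)+t\lambda^db(\lambda x).
\end{equation}
Then $W_2^2(m,m_0)\le Ct$ uniformly in $\lambda$, so we may fix $t$ such that $W_2(m,\nu)<\bar\delta$ for all $\lambda\ge1$. Scaling gives $L_mw=(1-t)L_{m_0}w+t\lambda L_bw$. This is negative on $K$ for large $\lambda$.
\end{proof}

\section{Stationary solutions and critical points}\label{sec:stationary}

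We now pass from the sign problem to an exact stationary state. Fix the objects of Proposition~\ref{prop:profile}. The construction has two small parameters: first a length $\ell$, and then an amplitude $\vep$.

Set $\varphi:=c_d\Lambda^{d-1}Rw$. This function is smooth and symmetric, and it belongs to $\cS^{-2}$. Indeed, it has compact support when $d$ is odd. When $d$ is even, it equals $c\int|s-t|^{-d}Rw(\theta,t)\ud t$ for large $|s|$. With $a(\theta):=Rm(\theta,0)$, the slice identity gives
\begin{equation}\label{eq:phi}
\int_{\Sph}\varphi(\theta,x\cdot\theta)\ud\sigma(\theta)=w(x),\qquad \cJ(a\,\partial_s^2\varphi)=-L_mw.
\end{equation}
For small $\ell>0$, define
\begin{equation}
\rho(x):=z_\ell^{-1}m(x)\bigl(1-\zeta(x/\ell)\bigr),\qquad
\psi(\theta,s):=\ell^{-1}(\partial_s\varphi)(\theta,s/\ell),
\end{equation}
where $z_\ell=1-O(\ell^d)$ normalizes the mass. The density $\rho$ is admissible, and $\rho\to m$ in $W_2$ as $\ell\to0$.

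\subsection{The one-dimensional maps}

The maps $s\mapsto s-\vep\psi(\theta,s)$ generate the velocity $-\vep\nabla[w(\cdot/\ell)]$. However, the images of $\rho_\theta$ under these maps need not satisfy the moment conditions of Lemma~\ref{lem:inversion}. We restore those conditions by affine terms that do not change the velocity.

\begin{lemma}[Moment correction]\label{lem:moments}
For each small $\ell$ there are functions $\alpha_\vep(\theta)$ and $\beta_\vep(\theta)$, smooth in $(\vep,\theta)$ for $\vep$ near zero, respectively odd and even in $\theta$, and vanishing at $\vep=0$, such that the maps
\begin{equation}\label{eq:Teps}
T^\vep_\theta(s):=s-\vep\psi(\theta,s)+\alpha_\vep(\theta)+\beta_\vep(\theta)s
\end{equation}
have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\int\alpha_\vep\,\theta\ud\sigma=0$ and $\int\beta_\vep\,\theta\otimes\theta\ud\sigma=0$.
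\item $\int T^\vep_\theta\ud\rho_\theta$ is a linear form in $\theta$, and $\int(T_\theta^\vep)^2\ud\rho_\theta$ is a quadratic form in $\theta$.
\item The derivatives $\dot\alpha,\dot\beta$ with respect to $\vep$ at $\vep=0$ are bounded uniformly in $\theta$ and $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_0$ be the covariance matrix of $\rho$. With variances taken under $\rho_\theta$, set
\begin{equation}
p_0(\theta):=\operatorname{Var}(s)=\theta\cdot M_0\theta,\qquad p_1(\theta):=\operatorname{Cov}(s,\psi),\qquad p_2(\theta):=\operatorname{Var}(\psi).
\end{equation}
These functions are smooth and even. Uniformly for small $\ell$, the function $p_0$ is bounded above and below by positive constants. We also have $\jp s\rho_\theta(s)\le C$, and $\|\psi(\theta,\cdot)\|_{L^1}$ does not depend on $\ell$. Hence $p_1$ and $\int\psi\ud\rho_\theta$ are bounded uniformly in $\ell$.

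For a symmetric matrix $M$ near $M_0$ and $\vep$ near zero, the equation $\operatorname{Var}((1+\beta)s-\vep\psi)=\theta\cdot M\theta$ has the smooth even solution
\begin{equation}
\beta(\vep,M,\theta)=\frac{\vep p_1+\sqrt{\vep^2p_1^2+p_0\,(\theta\cdot M\theta-\vep^2p_2)}}{p_0}-1.
\end{equation}
At $(0,M_0)$ we have $\beta=0$, $\partial_\vep\beta=p_1/p_0$, and $D_M\beta[Y]=\theta\cdot Y\theta/(2p_0)$. Let $\Gamma(\vep,M):=\int\beta\,\theta\otimes\theta\ud\sigma$. For every symmetric matrix $Y$,
\begin{equation}
D_M\Gamma(0,M_0)[Y]:Y=\int\frac{(\theta\cdot Y\theta)^2}{2p_0(\theta)}\ud\sigma\ge c|Y|^2,
\end{equation}
with $c$ independent of $\ell$. The implicit function theorem gives a smooth curve $M_\vep$ with $\Gamma(\vep,M_\vep)=0$. Its derivative at zero is bounded uniformly in $\ell$. Define
\begin{equation}
\beta_\vep:=\beta(\vep,M_\vep,\cdot),\qquad
n_\vep(\theta):=\int(\beta_\vep s-\vep\psi)\ud\rho_\theta,\qquad
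\alpha_\vep(\theta):=d\int n_\vep(\omega)\,\omega\cdot\theta\ud\sigma(\omega)-n_\vep(\theta).
\end{equation}
The functions $n_\vep$ and $\alpha_\vep$ are odd. Since $\int\theta\otimes\theta\ud\sigma=I/d$, (i) holds. The mean of $T^\vep_\theta$ is $\theta\cdot\int x\ud\rho+n_\vep+\alpha_\vep$, which is linear in $\theta$. Its variance is $\theta\cdot M_\vep\theta$. This proves (ii), and (iii) follows from the uniform bounds above.
\end{proof}

\subsection{Reconstruction of the target}

For fixed $\ell$, restrict $\vep$ to a compact interval around zero on which
\begin{equation}\label{eq:monotone}
\tfrac12\le\partial_sT_\theta^\vep\le2.
\end{equation}
Let $g^\vep(\theta,\cdot)$ be the density of $(T^\vep_\theta)_\#\rho_\theta$. The function $g^\vep$ is symmetric, because $T^\vep_{-\theta}(-s)=-T^\vep_\theta(s)$. We have $g^0=R\rho$ and
\begin{equation}\label{eq:gdot}
\dot g:=\partial_\vep g^\vep\big|_{\vep=0}=\partial_s(\rho_\theta\psi)-\partial_s\bigl(\rho_\theta(\dot\alpha+\dot\beta s)\bigr).
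\end{equation}

\begin{lemma}[Expansion of the target]\label{lem:expansion}
For fixed $\ell$, the function $\mu^\vep:=\cJ g^\vep$ is smooth, satisfies $R\mu^\vep=g^\vep$, and obeys
\begin{equation}\label{eq:expansion}
|\mu^\vep-\rho|\le C_\ell|\vep|\jp x^{-d-\kappa},\qquad
|\mu^\vep-\rho-\vep\cJ\dot g|\le C_\ell\vep^2.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, functions may also depend on $\vep$, and we allow $\partial_\vep$ among the fields $Z_i$ in \eqref{eq:seminorms}. Write $T$ for the map \eqref{eq:Teps} and $U$ for its inverse in $s$. By \eqref{eq:monotone}, both $\jp T$ and $\jp U$ are comparable to $\jp s$. Moreover, $T,\jp T\in\cS^1$ and $1/\partial_sT\in\cS^0$.

Let $f\in\cS^p$. Then $f\circ U=O(\jp s^p)$, and the chain rule gives $Z(f\circ U)=\widetilde f\circ U$, where
\begin{equation}
\widetilde f=\jp T\frac{\partial_sf}{\partial_sT}\quad\text{if }Z=\jp s\partial_s,\qquad
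\widetilde f=Zf-(ZT)\frac{\partial_sf}{\partial_sT}\quad\text{otherwise}.
\end{equation}
In both cases $\widetilde f\in\cS^p$. By induction, $f\circ U\in\cS^p$. In particular $g^\vep=(R\rho/\partial_sT)\circ U$ belongs to $\cS^{-1-\kappa}$, with derivatives in $\vep$ included.

By Taylor's formula, each seminorm of $g^\vep-g^0$ in the variables $(\theta,s)$ is $O(\vep)$. Each such seminorm of $g^\vep-g^0-\vep\dot g$ is $O(\vep^2)$. The functions $g^\vep$ have mass one in $s$, so by Lemma~\ref{lem:moments}(ii) they satisfy the moment conditions of Lemma~\ref{lem:inversion}. These conditions are linear and pass to $\dot g$. The assertions now follow from Lemma~\ref{lem:inversion} and $\cJ g^0=\rho$.
\end{proof}

The first bound in \eqref{eq:expansion} will give positivity away from the hole. On the hole, we use the sign condition.

\begin{lemma}[Positivity on the hole]\label{lem:hole}
If $\ell$ is small enough, then $\cJ\dot g>0$ on $\ell K$.
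\end{lemma}

\begin{proof}
The functions $f_\ell(x):=m(\ell x)\zeta(x)$ are supported in $K$, and their derivatives are bounded uniformly in $\ell$. We have
\begin{equation}\label{eq:rhotheta}
\rho_\theta(s)=z_\ell^{-1}\bigl(Rm(\theta,s)-\ell^{d-1}Rf_\ell(\theta,s/\ell)\bigr).
\end{equation}
Set $a_\ell(\theta,s):=\rho_\theta(\ell s)$. Since $d\ge2$, \eqref{eq:rhotheta} gives $|\partial_s^j(a_\ell-a)|\le C_j\ell\jp s$ for all $j\ge0$. Also $|\partial_s^j\varphi|\le C_j\jp s^{-3}$ for $j\ge1$. Hence $\partial_s((a_\ell-a)\partial_s\varphi)$ is $O(\ell)$ in $W^{d+1,1}(\R)$, uniformly in $\theta$. By scaling, \eqref{eq:Jsup}, and \eqref{eq:phi},
\begin{equation}
\ell^{d+1}\cJ\bigl[\partial_s(\rho_\theta\psi)\bigr](\ell x)=\cJ\bigl[\partial_s(a_\ell\,\partial_s\varphi)\bigr](x)=-L_mw(x)+O(\ell),
\end{equation}
uniformly in $x$.

For the second term in \eqref{eq:gdot}, the $j$-th derivative of $s\mapsto\ell^{d-1}Rf_\ell(\theta,s/\ell)$ has $L^1$ norm $O(\ell^{d-j})$. Thus \eqref{eq:rhotheta} and Lemma~\ref{lem:moments}(iii) give
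\begin{equation}
\sup_\theta\bigl\|\partial_s\bigl(\rho_\theta(\dot\alpha+\dot\beta s)\bigr)\bigr\|_{W^{d+1,1}}\le C\ell^{-2}.
\end{equation}
By \eqref{eq:Jsup}, this term contributes $O(\ell^{d-1})$ to $\ell^{d+1}\cJ\dot g$. Altogether, $\ell^{d+1}\cJ\dot g(\ell x)=-L_mw(x)+O(\ell)$. The conclusion follows from \eqref{eq:sign} and the compactness of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Fix $\ell$ so small that Lemma~\ref{lem:hole} applies and $W_2(\rho,\nu)<\bar\delta$. Let $\vep>0$ be small. On the compact set $\ell K$, \eqref{eq:expansion} gives $\mu^\vep\ge\vep\cJ\dot g-C_\ell\vep^2>0$. Outside $\ell K$ we have $\rho=m/z_\ell\ge c\jp x^{-d-\kappa}$, so the first bound in \eqref{eq:expansion} gives $\mu^\vep>0$ there too. Since $R\mu^\vep=g^\vep$, the function $\mu^\vep$ has mass one. The same bound shows that it is bounded, that it lies in $\Ptwo$, and that $\mu^\vep\to\rho$ in $W_2$ as $\vep\to0$.

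Put $\rho^*:=\rho$ and $\mu^*:=\mu^\vep$. Both measures have positive projected densities, and $T^\vep_\theta$ is an increasing bijection of $\R$ that transports $\rho^*_\theta$ to $\mu^*_\theta$. It therefore coincides everywhere with the map \eqref{eq:T}. Define
\begin{equation}
\Phi_\theta(s):=\vep\varphi(\theta,s/\ell)-\alpha_\vep(\theta)s-\tfrac12\beta_\vep(\theta)s^2,\qquad u(x):=\vep w(x/\ell).
\end{equation}
By \eqref{eq:Teps}, \eqref{eq:phi}, and Lemma~\ref{lem:moments}(i),
\begin{equation}\label{eq:potential}
\Phi_\theta'(s)=s-T^\vep_\theta(s),\qquad
\int\Phi_\theta(x\cdot\theta)\ud\sigma(\theta)=u(x),\qquad
v[\rho^*,\mu^*]=-\nabla u\quad\text{on }\R^d.
\end{equation}
The density $\rho^*$ vanishes on $\ell\supp\eta$. This set has nonempty interior and contains $\supp u$. Hence $\nabla u=0$ on $\{\rho^*>0\}$, and by continuity on $\supp\rho^*$.
\end{proof}

\subsection{Radial rigidity in odd dimensions}

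We use Sobolev locality in the following form: if $f\in W^{j,1}_{\mathrm{loc}}$ vanishes a.e.\ on a measurable set, then so do its derivatives of order at most $j$. This is the iteration of \cite[Theorem~6.19]{LL} stated in \cite[Lemma~5.6]{RSW}. We apply it first to the velocity and then to the projections.

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
Write $d=2k+3$, $\rho(x)=f(|x|^2)$, and $\mu(x)=\widetilde f(|x|^2)$. Let $S:=\{t>0:f(t)>0\}$, and let $R_0\in(0,\infty]$ be the outer radius of $\supp\rho$. The map $T=T_\theta$ does not depend on $\theta$. It is odd and locally bounded on $(-R_0,R_0)$. For $0<|x|<R_0$, integration over the sphere gives
\begin{equation}
v[\rho,\mu](x)=c\,\frac{x}{|x|^d}\,I(|x|^2),\qquad I(t):=\int_0^t\bigl(T(\sqrt\tau)-\sqrt\tau\bigr)(t-\tau)^k\ud\tau,
\end{equation}
with $c>0$. The function $I$ belongs to $W^{k+1,1}_{\mathrm{loc}}(0,R_0^2)$ and vanishes a.e.\ on $S$. By locality, $T(\sqrt t)=\sqrt t$ for a.e.\ $t\in S$.

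The distribution functions of $\rho_\theta$ and $\mu_\theta$ therefore agree a.e.\ on $\sqrt S$. By locality, so do their derivatives. The difference of these derivatives at $\sqrt t$ is a positive multiple of
\begin{equation}
\int_t^\infty(f-\widetilde f)(\tau)\,(\tau-t)^k\ud\tau.
\end{equation}
This function belongs to $W^{k+1,1}_{\mathrm{loc}}(0,\infty)$, and its derivative of order $k+1$ is a nonzero multiple of $f-\widetilde f$. A last application of locality gives $\mu=\rho$ a.e.\ on $\{\rho>0\}$. Since both densities have mass one, $\mu=\rho$.
\end{proof}

\section{Stability and long-time behavior}\label{sec:stability}

We keep the notation of the proof of Theorem~\ref{thm:stationary}. The argument couples two facts. A measure with nearly the energy of $\rho^*$ and little mass in the hole is close to $\rho^*$. Conversely, for a measure close to $\rho^*$, the velocity on the rim of the hole points outward.

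\subsection{The barrier}

Set $\eta_*(x):=\eta(x/\ell)$. By Sard's theorem, the critical values of $\eta_*$ form a compact null set. We may therefore choose an interval $[t_1,t_2]\subset(0,1)$ of regular values, with $t_1<t_2$. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $(-\infty,t_1]$ and $\vartheta=1$ on $[t_2,\infty)$. Define
\begin{equation}
\Sigma:=\{t_1\le\eta_*\le t_2\},\qquad h:=\vartheta\circ\eta_*,\qquad B:=\|u\|_{L^\infty}.
\end{equation}
The function $h$ does not depend on $\vep$, while $B=\vep\|w\|_{L^\infty}$. Our last requirement on $\vep$ is
\begin{equation}\label{eq:small}
B\|D^2h\|_{L^\infty}\le1/d,
\end{equation}
with the operator norm on matrices. We have $u=\vep c_0\eta_*$ on the open set $\{\eta_*<1\}$, and $h=1$ on its complement. Also $\eta_*=0$ on $\supp\rho^*$. Consequently,
\begin{equation}\label{eq:barrier}
u+Bh\ge0\ \text{ on }\R^d,\qquad u=h=0\ \text{ on }\supp\rho^*,\qquad v[\rho^*,\mu^*]\cdot\nabla\eta_*<0\ \text{ on }\Sigma.
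\end{equation}
Our Lyapunov functional is
\begin{equation}
V_\mu(\rho):=E_\mu(\rho)+B\int h\ud\rho,\qquad V^*:=V_{\mu^*}(\rho^*)=E_{\mu^*}(\rho^*).
\end{equation}

\begin{lemma}[Coercivity]\label{lem:coercive}
For every $\rho\in\Ptwo$,
\begin{equation}
V_{\mu^*}(\rho)\ge V^*+\tfrac14\SW^2(\rho,\rho^*).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta$ and $t\in\R$. By \eqref{eq:potential}, the function $s\mapsto\frac12|s-t|^2-\Phi_\theta(s)$ has derivative $T^\vep_\theta(s)-t$. This derivative vanishes at $s':=(T^\vep_\theta)^{-1}(t)$, and the second derivative is at least $1/2$ by \eqref{eq:monotone}. Hence
\begin{equation}
\tfrac12|s-t|^2-\Phi_\theta(s)\ge\tfrac12|s'-t|^2-\Phi_\theta(s')+\tfrac14|s-s'|^2.
\end{equation}
Integrate against the optimal coupling of $\rho_\theta$ and $\mu^*_\theta$. Under this coupling $s'$ has law $\rho^*_\theta$. All terms are integrable, since $\Phi_\theta$ grows at most quadratically. Averaging over $\theta$ and using \eqref{eq:potential}, we obtain
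\begin{equation}
E_{\mu^*}(\rho)-\int u\ud\rho\ge E_{\mu^*}(\rho^*)-\int u\ud\rho^*+\tfrac14\SW^2(\rho,\rho^*).
\end{equation}
The first two properties in \eqref{eq:barrier} finish the proof.
\end{proof}

\begin{lemma}[Persistence of the barrier]\label{lem:persist}
There is $r_0>0$ such that, if $\SW(\rho,\rho^*)\le r_0$ and $\SW(\mu,\mu^*)\le r_0$, then $v[\rho,\mu]\cdot\nabla\eta_*<0$ on $\Sigma$. In particular, $v[\rho,\mu]\cdot\nabla h\le0$ on $\R^d$.
\end{lemma}

\begin{proof}
Let $\rho^n\to\rho^*$ and $\mu^n\to\mu^*$ in $\SW$, and let $T^n_\theta$ be the corresponding maps \eqref{eq:T}. Suppose that $(\theta_n,s_n)\to(\theta,s)$. Then $\rho^n_{\theta_n}\to\rho^*_\theta$ and $\mu^n_{\theta_n}\to\mu^*_\theta$ narrowly, and both limits have positive densities on $\R$. Thus both one-sided values at $s_n$ of the distribution function of $\rho^n_{\theta_n}$ converge to $\rho^*_\theta((-\infty,s])\in(0,1)$. The quantile functions of $\mu^n_{\theta_n}$ converge locally uniformly on $(0,1)$, because they are monotone and their limit is continuous. It follows that $T^n_{\theta_n}(s_n)\to T^\vep_\theta(s)$.

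Hence $T^n\to T^\vep$ uniformly on compact subsets of $\Sph\times\R$. Therefore $v[\rho^n,\mu^n]\to v[\rho^*,\mu^*]$ uniformly on the compact set $\Sigma$. The existence of $r_0$ follows from the strict inequality in \eqref{eq:barrier}. The last assertion holds because $\nabla h=\vartheta'(\eta_*)\nabla\eta_*$ vanishes outside $\Sigma$.
\end{proof}

\subsection{Dissipation}

The next lemma is standard; for part~(i), see \cite{VKM}. We include the argument because our measures may be singular.

\begin{lemma}[Descent inequalities]\label{lem:descent}
Let $\mu\in\Ptwo$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\rho\in\Ptwo$, $v=v[\rho,\mu]$, and $\xi\in L^2(\rho;\R^d)$,
\begin{align}
E_\mu\bigl((\id+\xi)_\#\rho\bigr)&\le E_\mu(\rho)-\int v\cdot\xi\ud\rho+\frac1{2d}\|\xi\|_{L^2(\rho)}^2,\label{eq:descentE}\\
V_\mu\bigl((\id+\xi)_\#\rho\bigr)&\le V_\mu(\rho)+\int(B\nabla h-v)\cdot\xi\ud\rho+\frac1d\|\xi\|_{L^2(\rho)}^2.\label{eq:descentV}
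\end{align}
\item Every solution of \eqref{eq:flow} is $W_2$-continuous, and $E_\mu(\rho_t)$ is nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ have law $\rho$. Given $X$, draw $Y_\theta$ from the optimal coupling of $\rho_\theta$ and $\mu_\theta$, conditioned on its first coordinate being $X\cdot\theta$. Then $\mathbb E[Y_\theta\mid X]=T_\theta(X\cdot\theta)$. Expanding $\frac12\mathbb E|(X+\xi(X))\cdot\theta-Y_\theta|^2$ and averaging over $\theta$ gives \eqref{eq:descentE}. Taylor's formula for $h$ and \eqref{eq:small} then give \eqref{eq:descentV}.

For (ii), write $v_t=v[\rho_t,\mu]$. By \eqref{eq:jensen}, $\|v_t\|_{L^2(\rho_t)}$ is locally bounded in time. We use two facts about narrowly continuous solutions of a continuity equation with such a velocity \cite[Theorems~8.3.1 and~8.4.7, Remark~8.4.8]{AGS}. They are locally Lipschitz in $W_2$. Moreover, for a.e.\ $t$, the derivative of half the squared distance to a fixed measure is the integral of $(x-y)\cdot v_t(x)$ against any optimal coupling.

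The projection $(\rho_t)_\theta$ solves a continuity equation on $\R$, whose velocity is the conditional mean of $v_t\cdot\theta$ given $x\cdot\theta$. Therefore, for each $\theta$ and a.e.\ $t$,
\begin{equation}
\frac{\mathrm d}{\mathrm dt}\,\frac12W_2^2\bigl((\rho_t)_\theta,\mu_\theta\bigr)=\int\bigl(x\cdot\theta-T_\theta(x\cdot\theta)\bigr)\,v_t(x)\cdot\theta\ud\rho_t(x).
\end{equation}
Integration in $t$ and $\theta$ gives $E_\mu(\rho_t)=E_\mu(\rho_0)-\int_0^t\|v_\tau\|_{L^2(\rho_\tau)}^2\ud\tau$.
\end{proof}

\subsection{Trapping of the continuum and particle dynamics}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
It suffices to treat $r\le r_0$. Set $\tau:=r^3/16$. By the triangle inequality, $\sqrt{2V_\mu(\rho)}$ is $1$-Lipschitz in $\mu$ for the metric $\SW$. Also $V_{\mu^*}$ is $\SW$-continuous. By Lemma~\ref{lem:coercive}, we can therefore choose $\delta\in(0,r)$ such that, whenever $\SW(\mu,\mu^*)<\delta$,
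\begin{align}
V_\mu(\rho)&<V^*+\tau&&\text{if }\SW(\rho,\rho^*)<\delta,\label{eq:V1}\\
V_\mu(\rho)&\ge V^*-\tau&&\text{for all }\rho\in\Ptwo,\label{eq:V2}\\
V_\mu(\rho)&\ge V^*-\tau+r^2/4&&\text{if }\SW(\rho,\rho^*)\ge r.\label{eq:V3}
\end{align}
Since $2\tau<r^2/4$, the last inequality yields
\begin{equation}\label{eq:sublevel}
V_\mu(\rho)<V^*+\tau\quad\Longrightarrow\quad\SW(\rho,\rho^*)<r.
\end{equation}

\emph{The flow.}
Suppose that there is a first time $t_*$ at which $\SW(\rho_{t_*},\rho^*)=r$. On $[0,t_*]$, Lemma~\ref{lem:persist} gives
\begin{equation}\label{eq:mass}
\frac{\mathrm d}{\mathrm dt}\int h\ud\rho_t=\int\nabla h\cdot v[\rho_t,\mu]\ud\rho_t\le0.
\end{equation}
Together with Lemma~\ref{lem:descent}(ii) and \eqref{eq:V1}, this shows that $V_\mu(\rho_{t_*})\le V_\mu(\rho_0)<V^*+\tau$. This contradicts \eqref{eq:sublevel} and proves (i).

\emph{Gradient descent.}
Suppose that $V_\mu(\rho_n)<V^*+\tau$, and let $v=v[\rho_n,\mu]$. By \eqref{eq:sublevel}, Lemma~\ref{lem:persist} applies. Then \eqref{eq:descentV} gives
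\begin{equation}
V_\mu(\rho_{n+1})\le V_\mu(\rho_n)-\gamma_n\Bigl(1-\frac{\gamma_n}d\Bigr)\|v\|_{L^2(\rho_n)}^2\le V_\mu(\rho_n).
\end{equation}
Induction and \eqref{eq:sublevel} prove (ii).

\emph{Stochastic slice matching.}
Let $n_*$ be the first index with $\SW(\rho_n,\rho^*)\ge r$, and put $C_*:=(\SW(\rho^*,\mu^*)+2r_0)^2$. Conditionally on the past, $\widetilde v_n$ has mean $v[\rho_n,\mu]$. On $\{n<n_*\}$, its conditional mean squared $L^2(\rho_n)$ norm is at most $\SW^2(\rho_n,\mu)\le C_*$, by convexity and \eqref{eq:jensen}. By \eqref{eq:descentV}, Lemma~\ref{lem:persist}, and \eqref{eq:V2}, the process
\begin{equation}
Y_n:=V_\mu(\rho_{n\wedge n_*})-V^*+\tau+C_*\sum_{k\ge n}\gamma_k^2
\end{equation}
is a nonnegative supermartingale. Decrease $\delta$ so that $C_*\delta\le\tau$. Then $Y_0\le3\tau$, while \eqref{eq:V3} gives $Y_{n_*}\ge r^2/4$ on $\{n_*<\infty\}$. The maximal inequality for nonnegative supermartingales yields $\mathbb P(n_*<\infty)\le12\tau/r^2<r$. This proves (iii).

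\emph{Local minimizers.}
The closed set $D:=\{\eta_*\le t_1\}$ contains $\supp\rho^*$, and $h=0$ on $D$. The energy $\mathcal E_N$ is continuous, and it is coercive by the second-moment identity in Section~\ref{ssec:background}. It therefore attains its minimum over $D^N$. Let $\rho^N$ be the empirical measure of a minimizer.

By the law of large numbers, there is $N_0$ such that, for every $N\ge N_0$, some $N$-point empirical measure on $\supp\rho^*$ lies within $\SW$-distance $\delta$ of $\rho^*$. Comparing with it and using \eqref{eq:V1}, we get $V_\mu(\rho^N)=E_\mu(\rho^N)<V^*+\tau$. Hence $\SW(\rho^N,\rho^*)<r$.

Suppose that $\rho^N$ has an atom at a point $z$ with $\eta_*(z)=t_1$. By Lemma~\ref{lem:persist}, the vector $e:=v[\rho^N,\mu](z)$ satisfies $e\cdot\nabla\eta_*(z)<0$. For small $t>0$, moving all particles at $z$ to $z+te$ keeps the configuration in $D^N$. By \eqref{eq:descentE}, this move lowers the energy by at least $\rho^N(\{z\})\,t\,(1-t/(2d))\,|e|^2>0$, a contradiction. All particles therefore lie in the open set $\{\eta_*<t_1\}$. The constrained minimizer is thus a local minimizer in $(\R^d)^N$, which proves (iv).
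\end{proof}

\begin{remark}[A region that is never filled]
By (i), inequality \eqref{eq:mass} holds for all time. The mass of $\rho_t$ in the fixed set $\{h=1\}$ therefore never exceeds $\int h\ud\rho_0$. This bound can be arbitrarily small for everywhere positive $\rho_0$, whereas $\mu^*(\{h=1\})>0$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
For each pair $(\rho^*,\mu^*)$ given by Theorem~\ref{thm:stable}, fix $r\in(0,1)$ with $3r\le\SW(\rho^*,\mu^*)$, and take a corresponding $\delta\le r$. Let $\mathcal U$ be the union of the balls $\{\mu:\SW(\mu,\mu^*)<\delta\}$ over all these pairs. It is open because $\SW\le W_2$. It is dense because $\nu$ and $\bar\delta$ are arbitrary.

For $\mu$ in one of these balls, take $\mathcal O:=\{\rho_0:\SW(\rho_0,\rho^*)<\delta\}$ and $c:=r^2/2$. The set $\{\rho:\SW(\rho,\rho^*)\le r\}$ is narrowly closed, and $E_\mu\ge c$ on it by the triangle inequality. Parts (i) and (iv) of Theorem~\ref{thm:stable} give the assertions about solutions and local minima. Finally, $\min\mathcal E_N\to0$ because empirical measures of independent samples from $\mu$ converge to $\mu$ in $W_2$.
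\end{proof}

\section{Further questions and directions}\label{sec:questions}

The construction is perturbative. The energy gap is positive but small, and the trapped initial data are close to the target. We do not know how large the gap can be relative to the second moment of the target, or whether a solution starting from the standard Gaussian can be trapped.

By Corollary~\ref{cor:generic}, a global convergence theorem can hold only for a nowhere dense class of targets. Log-concave targets and radial targets are natural candidates. Our examples decide neither case, and Proposition~\ref{prop:radial} leaves radial rigidity in even dimensions open.

Finally, Theorem~\ref{thm:stable}(iii) requires square-summable steps. It does not cover the Iterative Distribution Transfer algorithm of \cite{PKD}, which takes a full step along a random basis at every iteration. Rare sequences of bases may then carry mass across the barrier, so convergence of that algorithm for general targets is a separate question.

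\begin{thebibliography}{RPDB12}

\bibitem[AGS08]{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[Bon13]{Bon} N.~Bonnotte, \emph{Unidimensional and Evolution Methods for Optimal Transportation}, PhD thesis, Universit\'e Paris-Sud and Scuola Normale Superiore, 2013.

\bibitem[BV23]{BV} S.~Boufad\`ene and F.-X.~Vialard, \emph{On the global convergence of Wasserstein gradient flow of the Coulomb discrepancy}, arXiv:2312.00800.

\bibitem[CS25]{CS} G.~Cozzi and F.~Santambrogio, \emph{Long-time asymptotics of the sliced-Wasserstein flow}, SIAM J. Imaging Sci. \textbf{18} (2025), 1--19.

\bibitem[CS26]{CS2} G.~Cozzi and F.~Santambrogio, \emph{$\lambda$-geodesic convexity of the squared sliced-Wasserstein distance}, arXiv:2610.20972.

\bibitem[Hel99]{Hel} S.~Helgason, \emph{The Radon Transform}, 2nd ed., Birkh\"auser, 1999.

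\bibitem[LM23]{LM} S.~Li and C.~Moosm\"uller, \emph{Measure transfer via stochastic slicing and matching}, arXiv:2307.05705.

\bibitem[LL01]{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem[Liu+19]{Liu} A.~Liutkus, U.~\c Sim\c sekli, S.~Majewski, A.~Durmus, and F.-R.~St\"oter, \emph{Sliced-Wasserstein flows: nonparametric generative modeling via optimal transport and diffusions}, ICML 2019.

\bibitem[PS23]{PS} S.~Park and D.~Slep\v cev, \emph{Geometry and analytic properties of the sliced Wasserstein space}, arXiv:2311.05134.

\bibitem[PKD07]{PKD} F.~Piti\'e, A.~C.~Kokaram, and R.~Dahyot, \emph{Automated colour grading using colour distribution transfer}, Comput. Vis. Image Underst. \textbf{107} (2007), 123--137.

\bibitem[RPDB12]{RPDB} J.~Rabin, G.~Peyr\'e, J.~Delon, and M.~Bernot, \emph{Wasserstein barycenter and its application to texture mixing}, in Scale Space and Variational Methods in Computer Vision, Springer, 2012, 435--446.

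\bibitem[RSW26]{RSW} M.~Rosenzweig, D.~Slep\v cev, and L.~Wang, \emph{Wasserstein gradient flows of Maximum Mean Discrepancy with energy kernels}, arXiv:2608.01182.

\bibitem[SSW77]{SSW} K.~T.~Smith, D.~C.~Solmon, and S.~L.~Wagner, \emph{Practical and mathematical aspects of the problem of reconstructing objects from radiographs}, Bull. Amer. Math. Soc. \textbf{83} (1977), 1227--1270.

\bibitem[TBN26]{TBN} G.~Thurin, C.~Boyer, and K.~Nadjahi, \emph{Convergence rates for distribution matching with sliced optimal transport}, arXiv:2602.10691.

\bibitem[Vau26]{Vau} C.~Vauthier, \emph{Gradient descent convergence and second-order analysis of the Sliced-Wasserstein distance}, arXiv:2612.14031.

\bibitem[VKM25]{VKM} C.~Vauthier, A.~Korba, and Q.~M\'erigot, \emph{Towards understanding gradient dynamics of the Sliced-Wasserstein distance via critical point analysis}, ICML 2025; arXiv:2502.06525.

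\end{thebibliography}
\end{document}
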